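\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[citecolor=blue,colorlinks]{hyperref}
\usepackage[inner=2.6cm,outer=2.6cm,top=2.8cm,bottom=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\Vol}{\mathsf{Vol}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Exc}{\mathsf{Exc}}
\newcommand{\Hess}{\mathsf{Hess}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}:}

\title{On perimeter minimizing sets and the sharp volume growth for splitting}
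\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the volume growth rates at which a perimeter minimizing set in a non-negatively curved space must be a half-space in an isometric product. Under non-negative Ricci curvature the condition is $\int_1^\infty t^2/\Vol(B_t)\,dt=+\infty$, as predicted by Cucinotta and Magnabosco, and the result holds in every $\RCD(0,N)$ space. Under non-negative sectional curvature the weaker condition $\liminf_{r\to\infty}\log\Vol(B_r)/\log r\le3$ suffices. Examples in every dimension $n\ge4$ show that both conditions are optimal.
\end{abstract}

\section{Introduction}

The solution of the Bernstein problem tells us that half-spaces are the only perimeter minimizing sets of $\R^n$ precisely when $n\le7$. In a curved space, the natural counterpart of a half-space is the set $Y\times[0,+\infty)$ in a product $Y\times\R$. A Bernstein-type theorem in this setting therefore constrains the ambient space as well as the minimizer.

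For minimal graphs the product structure is given in advance, and much is known. We mention the rigidity theorems of \cite{CGMR} for graphs over manifolds with non-negative Ricci curvature, and the half-space property of parabolic $\RCD$ spaces proved in \cite{CuMo1}. For stable minimal hypersurfaces, the typical conclusion is that the hypersurface is totally geodesic. This holds for two-sided surfaces in $3$-manifolds with non-negative Ricci curvature \cite{SY,FCS}, and under stronger assumptions in dimension four \cite{CLS}, where positive sectional curvature alone is not enough \cite{HW}. Such a conclusion only concerns the metric along the hypersurface. For minimizers one can ask for more, and we study the following form of a question of Cucinotta and Magnabosco \cite[Question 1]{CM}.

\medskip
\noindent\textbf{Question 1.} Let $M$ have non-negative Ricci, or sectional, curvature. Which bounds on the volume growth of $M$ guarantee that every perimeter minimizing set $E\subset M$ induces a splitting $M\cong Y\times\R$ with $E\cong Y\times[0,+\infty)$?

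\medskip
Anderson \cite{An90} obtained a splitting of the universal cover under $\Ric_M\ge0$, at most cubic volume growth, and an upper bound on the sectional curvature (see also \cite{An83,AR}). In dimension three, the conformal deformation method of Liu \cite{Liu} avoids upper curvature bounds in arguments of this kind. A splitting theorem for manifolds with a parabolic convex boundary component is proved in \cite{CuMo2}.

The result closest to ours is \cite[Theorem 1.1]{CM}, which gives the splitting when $\Sec_M\ge0$ and $\liminf_{r\to\infty}r^{-2}\Vol(B_r(p))<+\infty$. The same paper shows that $\partial E$ is smooth and totally geodesic if $\Ric_M\ge0$ and \eqref{E:int} below holds, and it suggests that these two assumptions should give the optimal answer to the question. Our first theorem confirms this, and it needs no smoothness. Throughout, a perimeter minimizing set and its complement are assumed to have positive measure.

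\begin{thm}\label{T:Ric}
Let $(X,\sd,\m,p)$ be a pointed $\RCD(0,N)$ space, for instance a complete Riemannian manifold with non-negative Ricci curvature, such that
\begin{equation}\label{E:int}
\int_1^{+\infty}\frac{t^2}{\m(B_t(p))}\,dt=+\infty.
\end{equation}
If $E\subset X$ is perimeter minimizing, then $X\cong Y\times\R$ as metric measure spaces and, under this isomorphism, $E\cong Y\times[0,+\infty)$.
\end{thm}

With a lower bound on the sectional curvature one can go beyond \eqref{E:int}.

\begin{thm}\label{T:Sec}
Let $(M^n,g,p)$ be a complete pointed Riemannian manifold with $\Sec_M\ge0$ and
\begin{equation}\label{E:log}
\liminf_{r\to+\infty}\frac{\log\Vol(B_r(p))}{\log r}\le3.
\end{equation}
If $E\subset M$ is perimeter minimizing, then $M\cong Y\times\R$ and, under this isometry, $E\cong Y\times[0,+\infty)$.
\end{thm}

The splitting was known to fail in $4$-manifolds of positive curvature and quartic volume growth \cite{DJX,Morgan}. We show that it fails as soon as the hypotheses above do. Note that a manifold with positive Ricci curvature cannot split off a line.

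\begin{thm}\label{T:Ex}
Let $n\ge4$.
\begin{enumerate}
\item[(i)] Let $V:[1,+\infty)\to(0,+\infty)$ be non-decreasing, with $\int_1^\infty t^2/V(t)\,dt<+\infty$. There is a complete metric on $\R^n$ with $\Ric>0$ which contains a perimeter minimizing set and satisfies $\Vol(B_r(p))\le CV(r)$ for all $r\ge1$.
\item[(ii)] Let $\alpha\in(3,n]$. There is a complete metric on $\R^n$ with $\Sec>0$ which contains a perimeter minimizing set and satisfies $\Vol(B_r(p))\le Cr^\alpha$ for all $r\ge1$.
\end{enumerate}
\end{thm}

Together, these theorems answer Question 1 completely. For $n\ge4$ and $V$ non-decreasing, the bound $\Vol(B_r(p))=O(V(r))$ forces the splitting under $\Ric\ge0$ if and only if $\int^\infty t^2/V=+\infty$. It does so under $\Sec\ge0$ if and only if $\liminf_{r\to\infty}\log V(r)/\log r\le3$. The two thresholds differ, as $V(r)=r^3\log^2(1+r)$ shows.

By the Bishop--Gromov inequality, Theorem \ref{T:Ric} applies to every $\RCD(0,3)$ space. Moreover, the recent preprints \cite{Ge,KZ} (see also \cite{Ant}) prove Gromov's conjecture that $\Vol(B_r)\le Cr^{n-2}$ when $\Ric\ge0$ and the scalar curvature is at least $1$. Given that estimate, which we use nowhere else, Theorem \ref{T:Ric} applies to all such manifolds of dimension $n\le5$. In dimension six the splitting fails, as one sees by multiplying a $4$-dimensional example from Theorem \ref{T:Ex} by a small round $2$-sphere.

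\medskip
Let us describe the proofs. Theorem \ref{T:Ric} uses neither blow-downs nor the regularity of $\partial E$. Let $b$ be the signed distance from $\partial E$, positive inside $E$. By \cite{MS,GMS}, $\mu_+:=-\Delta b$ is a non-negative measure on $\{b>0\}$. We compare $E$ with the sets $\{b>s\eta^2\}$, $0<s<1$, and we compute their perimeters through the flux of $\nabla b$. This gives
\begin{equation}\label{E:key}
\int_{\{0<b<\eta^2\}}\Big(1-\frac b{\eta^2}\Big)\,d\mu_+\le2\int_{\{0<b\le\eta^2\}}|\nabla\eta|^2\,d\m\qquad\text{for every }\eta\in\Lip_c(X).
\end{equation}
This is an analogue of the stability inequality for deformations of finite size, so it detects curvature at any distance from $\partial E$. A slab $\{|b|\le T\}$ grows like $\m(B_r)/r$, and \eqref{E:int} is what is needed to make the right-hand side small. Hence $b$ is harmonic and $X$ splits.

For Theorem \ref{T:Sec}, we choose a blow-down with at most cubic growth and apply Theorem \ref{T:Ric} to it. Here the non-smooth statement is essential. As in \cite{CM}, Toponogov's theorem then produces a Euclidean factor in $M$. It remains to show that $E$ itself is a half-space. We do so by adapting De Giorgi's improvement of flatness to manifolds which may collapse at infinity. Basing that scheme on the distance function is an idea of Caffarelli and C\'ordoba \cite{CaCo} in the Euclidean case.

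\section{Preliminaries}

Manifolds are complete, connected and without boundary. For $\RCD(0,N)$ spaces we assume $N<+\infty$ and $\supp\,\m=X$, and we refer to \cite{Amb} for background. These spaces are proper and geodesic, and $\m$ is doubling with a constant depending only on $N$. In particular, \eqref{E:int} and \eqref{E:log} do not depend on $p$. For a Lipschitz function $f$, the weak gradient $|\nabla f|$ equals the slope of $f$ almost everywhere. We write $\Delta f=\mu$ on an open set $\Omega$ if $\mu$ is a Radon measure and $-\int\nabla f\cdot\nabla\phi\,d\m=\int\phi\,d\mu$ for all compactly supported Lipschitz functions $\phi\in\Lip_c(\Omega)$. Unless otherwise stated, $C$ denotes a constant depending only on $N$, or on the dimension $n$.

We use Gigli's Splitting Theorem \cite{Gigli} in the following form, see \cite[Lemma 1.21]{ABSvol} and \cite{GiMa}.

\begin{thm}\label{T:split}
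Let $(X,\sd,\m)$ be an $\RCD(0,N)$ space and let $v:X\to\R$ satisfy $\Delta v=0$ and $|\nabla v|=1$ almost everywhere. Then there is an isomorphism $X\cong Y\times\R$ under which $v$ is the projection on $\R$.
\end{thm}

A \emph{blow-down} of $(X,\sd,\m,p)$ is a pointed measured Gromov--Hausdorff (pmGH) limit of the spaces $(X,\sd/r_j,\m/\m(B_{r_j}(p)),p)$, with $r_j\to+\infty$. Such limits exist along subsequences and are $\RCD(0,N)$ spaces. The next statement follows from the Arzel\`a--Ascoli theorem and \cite[Theorem 4.4]{AH}.

\begin{proposition}\label{P:harmconv}
Let $(X_j,p_j)\to(X,p)$ be a pmGH convergent sequence of $\RCD(0,N)$ spaces. Let $v_j$ be harmonic and uniformly Lipschitz on $B_{R_j}(p_j)$, with $R_j\to+\infty$ and $v_j(p_j)=0$. Then a subsequence converges locally uniformly to a harmonic function $v$ on $X$, and $|\nabla v_j|^2\m_j\to|\nabla v|^2\m$ weakly.
\end{proposition}

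We turn to perimeters, following \cite{Mir}. We denote by $|Du|$ the total variation of $u\in\BV_{loc}(X)$, and we set $P_E=P(E,\cdot):=|D1_E|$. If locally Lipschitz functions $u_j$ converge to $u$ in $L^1_{loc}$, then
\begin{equation}\label{E:lsc}
\int\phi\,d|Du|\le\liminf_{j\to\infty}\int\phi|\nabla u_j|\,d\m\qquad\text{for every }0\le\phi\in\Lip_c(X).
\end{equation}
A set $E$ of locally finite perimeter is \emph{perimeter minimizing} if $P(E,U)\le P(F,U)$ whenever $U$ is bounded and open and $E\triangle F\subset\subset U$. By the coarea formula, we then have
\begin{equation}\label{E:min}
P(E,U)\le|Du|(U)
\end{equation}
for every $u\in\BV_{loc}(X)$ with $0\le u\le1$ which equals $1_E$ a.e.\ outside a compact subset of $U$. The following density estimates are \cite[Theorem 4.2 and Lemma 5.1]{KKLS}.

\begin{thm}\label{T:dens}
A perimeter minimizing set in an $\RCD(0,N)$ space has a closed representative $E$ such that $\m(\partial E)=0$ and, for all $x\in\partial E$ and $r>0$,
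\[
\min\{\m(B_r(x)\cap E),\m(B_r(x)\setminus E)\}\ge\frac{\m(B_r(x))}C,\qquad\frac{\m(B_r(x))}{Cr}\le P(E,B_r(x))\le\frac{C\m(B_r(x))}r.
\]
\end{thm}

We always use this representative, and we define the signed distance
\[
b:=\sd(\cdot,X\setminus E)-\sd(\cdot,E).
\]
It is $1$-Lipschitz, with $|b|=\sd(\cdot,\partial E)$, $E=\{b\ge0\}$ and $|\nabla b|=1$ almost everywhere. By Theorem \ref{T:dens}, the set $E^{(1)}$ of points where $E$ has density one is $\{b>0\}$. The complement of $E$ is also perimeter minimizing, with signed distance $-b$.

The Laplacian comparison below was proved in \cite{MS} for non-collapsed spaces and in \cite[Section 5]{GMS} in general.

\begin{thm}\label{T:lap}
If $E$ is perimeter minimizing in an $\RCD(0,N)$ space, then $\Delta b\le0$ on $\{b>0\}$ and $\Delta b\ge0$ on $\{b<0\}$, in the sense of distributions.
\end{thm}

Localizing the Gauss--Green formula of \cite[Section 5]{BPS}, together with its bound on the interior normal trace, gives the next statement.

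\begin{thm}\label{T:GG}
In an $\RCD(0,N)$ space, let $E$ have locally finite perimeter and let $f$ be a $1$-Lipschitz function such that $\Delta f$ is a Radon measure on $X$. Then
\[
\Big|\int_{E^{(1)}}\phi\,d\Delta f+\int_E\nabla f\cdot\nabla\phi\,d\m\Big|\le\int\phi\,dP_E\qquad\text{for every }0\le\phi\in\Lip_c(X).
\]
\end{thm}

\begin{proposition}\label{P:comp}
Let $(X_j,p_j)\to(X,p)$ be a pmGH convergent sequence of $\RCD(0,N)$ spaces, and let $E_j\subset X_j$ be perimeter minimizing with $p_j\in\partial E_j$. Then a subsequence converges in $L^1_{loc}$ to a perimeter minimizing set $E$ with $p\in\partial E$, and the signed distances converge locally uniformly.
\end{proposition}

Indeed, compactness follows from \cite[Proposition 3.3]{ABSper} and Theorem \ref{T:dens}, and the limit is minimizing by \cite[Theorem 2.43]{MS}. The density estimates upgrade $L^1_{loc}$ convergence to Kuratowski convergence of the sets and of their complements, which gives the remaining assertions.

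On manifolds with $\Ric\ge0$ we also use four classical facts.
\begin{enumerate}
\item[(a)] There are smooth cut-offs $0\le\zeta\le1$, supported in $B_{2r}(x)$ and equal to $1$ on $B_r(x)$, with $|\Delta\zeta|\le Cr^{-2}$ \cite[Theorem 6.33]{ChCo}.
\item[(b)] If $v$ is harmonic on $B_{2r}(x)$, then $|\nabla v|\le Cr^{-1}\sup|v|$ on $B_r(x)$ \cite{CY}.
\item[(c)] If $u\ge0$ is continuous and subharmonic on $B_r(x)$, then $u(x)\le C\,\Vol(B_r(x))^{-1}\int_{B_r(x)}u$ \cite{LS}.
\item[(d)] There is $q=q(n)>0$ such that $\Vol(B_r(x))^{-1}\int_{B_r(x)}w^q\le C\inf_{B_r(x)}w^q$ for every superharmonic $w\ge0$ on $B_{4r}(x)$ \cite{SC}.
\end{enumerate}

Two auxiliary lemmas close this section.

\begin{lemma}\label{L:slab}
Let $E$ be perimeter minimizing in an $\RCD(0,N)$ space, let $p\in\partial E$ and let $0<T\le r$. Then
\[
\m(\{|b|\le T\}\cap B_r(p))\le C\,\frac Tr\,\m(B_r(p)).
\]
\end{lemma}

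\begin{proof}
Let $\{x_i\}$ be a maximal $T$-separated subset of $\partial E\cap B_{2r}(p)$. The balls $B_{2T}(x_i)$ cover $\{|b|\le T\}\cap B_r(p)$, while the balls $B_{T/2}(x_i)$ are disjoint and lie in $B_{3r}(p)$. By doubling and Theorem \ref{T:dens},
\[
\sum_i\m(B_{2T}(x_i))\le CT\sum_iP(E,B_{T/2}(x_i))\le CT\,P(E,B_{3r}(p))\le C\,\frac Tr\,\m(B_r(p)).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:linear}
Let $M'$ be a manifold with $\Sec\ge0$ which contains no line, and let $k\ge0$. Consider a blow-down of $\R^k\times M'$, which as a metric space is $\R^k\times Z$ for a blow-down $Z$ of $M'$. Let $v$ be a harmonic function on it which vanishes at the base point and satisfies $|\nabla v|=L$ a.e., for a constant $L$. Then $v=a\cdot x$, where $x$ is the coordinate of $\R^k$, $a\in\R^k$ and $|a|=L$.
\end{lemma}

\begin{proof}
We first recall the standard proof that $Z$ contains no line. If it did, by the Splitting Theorem there would be a line through its base point. So there would be points $x_j^\pm\in M'$ with $\sd(o,x_j^\pm)/r_j\to1$ and $\sd(x_j^+,x_j^-)/r_j\to2$, where $o$ is the base point of $M'$. Let $\gamma_j^\pm$ be unit speed minimizing geodesics from $o$ to $x_j^\pm$. By Toponogov's theorem, $\sd(\gamma_j^+(s),\gamma_j^-(s))\to2s$ for each $s>0$. A subsequence of these pairs converges to a line in $M'$, a contradiction.

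If $L=0$, then $v=0$. Otherwise $v/L$ is the coordinate of a splitting by Theorem \ref{T:split}. Thus $v/L=\lim_{t\to+\infty}(t-\sd(\cdot,\gamma(t)))$ for a line $\gamma$ with $\gamma(0)$ equal to the base point. Since $Z$ contains no line, the $Z$-component of $\gamma$ is constant. Its $\R^k$-component is then $te$ for a unit vector $e$, and the limit equals $e\cdot x$.
\end{proof}

\section{Main results}

Until the end of the proof of Theorem \ref{T:Ric}, $E$ is a perimeter minimizing set in an $\RCD(0,N)$ space $(X,\sd,\m)$. We begin by identifying the flux of $\nabla b$ through $\partial E$ with the perimeter. Closely related formulas appear in \cite{MS}.

\begin{proposition}\label{P:flux}
There are non-negative Radon measures $\mu_\pm$ on $X$, concentrated on $\{\pm b>0\}$, such that
\begin{equation}\label{E:flux}
\pm\int_{\{\pm b>0\}}\nabla b\cdot\nabla\phi\,d\m=\int\phi\,d\mu_\pm-\int\phi\,dP_E\qquad\text{for every }\phi\in\Lip_c(X).
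\end{equation}
In particular, $\Delta b=\mu_--\mu_+$ on $X$.
\end{proposition}

\begin{proof}
By Theorem \ref{T:lap}, $\mu_+:=-\Delta b$ is a non-negative Radon measure on the open set $\{b>0\}$. Let $0\le\phi\in\Lip_c(X)$ and $u_\delta:=\min\{1,(b-\delta)_+/\delta\}$. Testing with $\phi u_\delta$ gives
\[
\int\phi u_\delta\,d\mu_+=\int u_\delta\nabla b\cdot\nabla\phi\,d\m+\frac1\delta\int_{\{\delta<b<2\delta\}}\phi\,d\m.
\]
By Lemma \ref{L:slab}, the right-hand side stays bounded as $\delta\downarrow0$. Hence $\mu_+$ is finite on bounded sets, and the last term has a limit. This limit is a positive linear functional of $\phi$, so it equals $\int\phi\,d\sigma_+$ for a Radon measure $\sigma_+\ge0$, which is concentrated on $\partial E$. We obtain
\begin{equation}\label{E:sigma}
\int_E\nabla b\cdot\nabla\phi\,d\m=\int\phi\,d\mu_+-\int\phi\,d\sigma_+.
\end{equation}
Since $u_\delta\to1_E$ in $L^1_{loc}$, \eqref{E:lsc} gives $\sigma_+\ge P_E$.

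The same argument for the complement produces $\mu_-$ and $\sigma_-$. It follows that $\Delta b=\mu_--\mu_++\sigma_+-\sigma_-$ is a Radon measure on $X$, whose restriction to $E^{(1)}=\{b>0\}$ is $-\mu_+$. Theorem \ref{T:GG} and \eqref{E:sigma} now give $\sigma_+\le P_E$. So $\sigma_+=P_E$, and likewise $\sigma_-=P_E$.
\end{proof}

The next proposition is the heart of the argument.

\begin{proposition}\label{P:key}
Inequality \eqref{E:key} holds for every $\eta\in\Lip_c(X)$.
\end{proposition}

\begin{proof}
For $\delta>0$ set $\phi_\delta:=\eta^2+\delta$ and $u_\delta:=\min\{1,b_+/\phi_\delta\}$. The function $u_\delta$ is Lipschitz and vanishes on $\partial E$. Its gradient vanishes a.e.\ outside $A_\delta:=\{0<b<\phi_\delta\}$, and on $A_\delta$ we have $\phi_\delta\nabla u_\delta=\nabla b-u_\delta\nabla\phi_\delta$. Using $\sqrt a\le(1+a)/2$ and $|\nabla b|=1$, a.e.\ on $A_\delta$ we get
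\[
\phi_\delta|\nabla u_\delta|\le1-u_\delta\nabla b\cdot\nabla\phi_\delta+\tfrac12u_\delta^2|\nabla\phi_\delta|^2=\phi_\delta\nabla u_\delta\cdot\nabla b+2u_\delta^2\eta^2|\nabla\eta|^2.
\]
Therefore
\[
|\nabla u_\delta|\le\nabla u_\delta\cdot\nabla b+2|\nabla\eta|^21_{A_\delta}\qquad\m\text{-a.e.\ in }X.
\]
Choose $\chi\in\Lip_c(X)$ with $0\le\chi\le1$ and $\chi=1$ on a neighbourhood of $\supp\,\eta$. We multiply the last inequality by $\chi$, integrate, and apply \eqref{E:flux} to $\chi u_\delta$, which vanishes on $\partial E$. This yields
\begin{equation}\label{E:udelta}
\int\chi|\nabla u_\delta|\,d\m\le\int\chi u_\delta\,d\mu_+-\int u_\delta\nabla\chi\cdot\nabla b\,d\m+2\int_{A_\delta}|\nabla\eta|^2\,d\m.
\end{equation}
As $\delta\downarrow0$, the sets $A_\delta$ decrease to $\{0<b\le\eta^2\}$. The functions $u_\delta$ increase pointwise to the function $u$ which equals $0$ on $\{b\le0\}$, $b/\eta^2$ on $\{0<b<\eta^2\}$, and $1$ elsewhere. By \eqref{E:udelta}, $u\in\BV_{loc}(X)$. Moreover $u=1_E$ a.e.\ outside $\supp\,\eta$, so \eqref{E:flux} applied to $\chi$ gives
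\[
-\int u\nabla\chi\cdot\nabla b\,d\m=-\int_E\nabla\chi\cdot\nabla b\,d\m=\int\chi\,dP_E-\int\chi\,d\mu_+.
\]
Passing to the limit in \eqref{E:udelta} by means of \eqref{E:lsc}, we find
\[
\int\chi\,d|Du|\le\int\chi\,dP_E-\int(1-u)\,d\mu_++2\int_{\{0<b\le\eta^2\}}|\nabla\eta|^2\,d\m.
\]
Finally, applying \eqref{E:min} to $U=\{\chi>t\}$ and integrating over $t\in(0,1)$ shows that $\int\chi\,dP_E\le\int\chi\,d|Du|$. This proves \eqref{E:key}.
\end{proof}

We deduce a quantitative estimate, valid with no assumption on the volume growth.

\begin{proposition}\label{P:quant}
For every $p\in\partial E$ and $R>0$,
\[
|\Delta b|(B_R(p))\le CR^2\Big(\int_R^{+\infty}\frac{t^2}{\m(B_t(p))}\,dt\Big)^{-1}.
\]
\end{proposition}

\begin{proof}
For $i,l\ge0$ set
\[
R_i:=2^iR,\qquad a_i:=\frac{R_i^3}{\m(B_{R_i}(p))},\qquad S_l:=\sum_{i=0}^la_i,\qquad\eta_i:=\min\Big\{1,\Big(2-\frac{\sd(p,\cdot)}{R_i}\Big)_+\Big\}.
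\]
We apply \eqref{E:key} to $\eta:=\sqrt{2R}\,S_l^{-1}\sum_{i=0}^la_i\eta_i$. We have $\eta^2\le2R$ everywhere, while $\eta^2=2R$ and $b<R$ on $B_R(p)$. The gradients of the $\eta_i$ are concentrated on disjoint annuli. Thus Lemma \ref{L:slab} and doubling give
\[
\frac12\mu_+(B_R(p))\le\frac{4R}{S_l^2}\sum_{i=0}^l\frac{a_i^2}{R_i^2}\,\m(\{|b|\le2R\}\cap B_{2R_i}(p))\le\frac{CR^2}{S_l^2}\sum_{i=0}^la_i=\frac{CR^2}{S_l}.
\]
The same bound holds for $\mu_-$. Since $\int_{R_i}^{2R_i}t^2/\m(B_t(p))\,dt\le4a_i$, we conclude by letting $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Ric}]
We may assume $p\in\partial E$. By \eqref{E:int} and Proposition \ref{P:quant}, $\Delta b=0$ on $X$. Since $|\nabla b|=1$ a.e., Theorem \ref{T:split} gives an isomorphism $X\cong Y\times\R$ under which $b$ is the second coordinate. Hence $E=\{b\ge0\}\cong Y\times[0,+\infty)$.
\end{proof}

We now prepare the proof of Theorem \ref{T:Sec}. The first step is a harmonic approximation for almost flat minimizers in a product. Its constants do not depend on any lower volume bound.

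\begin{proposition}\label{P:approx}
Let $Y^{n-1}$ be a non-compact manifold with $\Ric_Y\ge0$, let $z$ be the second coordinate of $M=Y\times\R$, and let $E\subset M$ be perimeter minimizing with $p=(o,0)\in\partial E$. Suppose that $|b-z|\le\eps$ on $B_{20}(p)$, where $0<\eps\le1/2$. Then there is a harmonic function $v$ on $B_2^Y(o)$ with $|v|\le\eps$ and
\[
|b(y,z)-z-v(y)|\le C\eps^2\qquad\text{for all }(y,z)\in B_2(p).
\]
\end{proposition}

\begin{proof}
We divide the volume measures of $M$ and $Y$ by $\Vol(B_1(p))$, and we omit them from the notation. Set $D_s:=B_s^Y(o)$ and $h:=b-z$. Then $\Delta h=\Delta b$. Since $|\nabla b|=|\nabla z|=1$, the function $h$ is non-increasing in $z$, and
\begin{equation}\label{E:dz}
\partial_zh=\nabla b\cdot\nabla z-1=-\tfrac12|\nabla h|^2\qquad\text{a.e.}
\end{equation}

\step{1} $\int_{B_{10}(p)}|\nabla h|^2\le C\eps^2$.\medskip

\noindent Let $\nu$ be the inner normal of $E$ and let $H:=\{z\ge0\}$. For $\phi\in\Lip_c(M)$ set
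\[
\Exc(\phi):=\int\phi\,(1-\nu\cdot\nabla z)\,dP_E=\int\phi\,dP_E-\int\phi\,dP_H+\int(1_E-1_H)\,\nabla z\cdot\nabla\phi,
\]
where the equality is the divergence theorem on $E$ and on $H$. Fix a $1$-Lipschitz function $0\le\zeta\le1$, supported in $B_{19}(p)$ and equal to $1$ on $B_{10}(p)$. Applying \eqref{E:min} to $u=\zeta^21_H+(1-\zeta^2)1_E$ gives
\[
\int\zeta^2\,dP_E\le\int\zeta^2\,dP_H+\int_{E\triangle H}|\nabla\zeta^2|.
\]
On $(E\triangle H)\cap B_{20}(p)$ we have $|b|\le|b-z|\le\eps$. So Lemma \ref{L:slab} yields $\Exc(\zeta^2)\le2\int_{E\triangle H}|\nabla\zeta^2|\le C\eps$.

By \eqref{E:flux} and the divergence theorem, every $0\le\phi\in\Lip_c(M)$ satisfies
\[
\int_E\nabla h\cdot\nabla\phi=\int\phi\,d\mu_+-\Exc(\phi)\ge-\Exc(\phi).
\]
We choose $\phi=\zeta^2(\eps-h)$, for which $0\le\phi\le2\eps\zeta^2$, and obtain
\[
\int_E\zeta^2|\nabla h|^2\le4\eps\int_E\zeta|\nabla\zeta||\nabla h|+2\eps\,\Exc(\zeta^2).
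\]
By Young's inequality, $\int_E\zeta^2|\nabla h|^2\le C\eps^2$. Replacing $E$ by its complement and $z$ by $-z$ gives the same bound on $M\setminus E$.

\step{2} There is a harmonic function $v$ on $D_4$ with $|v|\le\eps$ and $\int_{D_4\times(-3,3)}|h-v|\le C\eps^2$.\medskip

\noindent Let $G(y):=h(y,-3)-h(y,3)\ge0$. By \eqref{E:dz} and Step 1, $\int_{D_8}G\le C\eps^2$. Fix $0\le\chi\in C_c^\infty((1,2))$ with $\int\chi=1$, and define
\[
h^\pm(y):=\int\chi(\pm z)h(y,z)\,dz.
\]
By monotonicity, $|h^+-h^-|\le G$ and $|h(\cdot,z)-h^+|\le G$ for $|z|\le3$. The function $h$ is superharmonic on $D_8\times(1,3)\subset\{b>0\}$ and subharmonic on $D_8\times(-3,-1)\subset\{b<0\}$. Test these inequalities with $\psi(y)\chi(\pm z)$, where $0\le\psi\in\Lip_c(D_8)$. With $c:=\max|\chi'|$, we find that
\[
\lambda^+:=cG-\Delta_Yh^+\qquad\text{and}\qquad\lambda^-:=cG+\Delta_Yh^-
\]
are non-negative measures on $D_8$. Let $\zeta$ now be a cut-off on $Y$ as in (a), supported in $D_8$ and equal to $1$ on $D_4$. Then
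\[
\int\zeta\,d(\lambda^++\lambda^-)=2c\int\zeta G+\int(h^--h^+)\Delta_Y\zeta\le C\eps^2.
\]
Hence $|\Delta_Yh^+|(D_4)\le C\eps^2$.

Let $v$ be the harmonic function on $D_4$ with $v-h^+\in W_0^{1,2}(D_4)$. By the maximum principle, $|v|\le\eps$. Let $\psi\in W_0^{1,2}(D_4)$ solve $-\Delta_Y\psi=\operatorname{sign}(h^+-v)$. We claim that $|\psi|\le C$. As $Y$ is non-compact, there is $o'\in Y$ with $\sd(o,o')=5$. The function $s:=\sd(o',\cdot)$ takes values in $[1,9]$ on $D_4$, and Laplacian comparison gives $\Delta_Ys^{-n}\ge3ns^{-n-2}$ there. So $C(1-s^{-n})$ is a barrier for $\pm\psi$, which proves the claim. Consequently
\[
\int_{D_4}|h^+-v|=\int_{D_4}\nabla\psi\cdot\nabla(h^+-v)=\int_{D_4}\nabla\psi\cdot\nabla h^+\le C|\Delta_Yh^+|(D_4)\le C\eps^2.
\]
Together with $|h-h^+|\le G$, this completes Step 2.

\step{3} $|h-v|\le C\eps^2$ on $D_2\times[-2,2]$.\medskip

\noindent Let $y\in D_2$. The function $(v-h)_+$ is subharmonic on $B_1((y,2))$, and $(h-v)_+$ is subharmonic on $B_1((y,-2))$. By (c), doubling and Step 2, we get $h(y,2)\ge v(y)-C\eps^2$ and $h(y,-2)\le v(y)+C\eps^2$. Since $h(y,2)\le h(y,z)\le h(y,-2)$ for $|z|\le2$, the proof is complete.
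\end{proof}

The next lemma replaces the Taylor expansion of harmonic functions. Its proof borrows the idea of \cite{CCM} that the gradient of a harmonic function has almost constant length at suitable scales.

\begin{lemma}\label{L:taylor}
Let $M'$ be a manifold with $\Sec\ge0$ which contains no line. Let $Y=\R^{k-1}\times M'$, let $x$ be the coordinate of $\R^{k-1}$, and let $o\in\{0\}\times M'$. There are $\theta_0>0$ and $r_0>0$, depending on $(Y,o)$, with the following property. If $r\ge r_0$ and $v$ is harmonic on $B_{r/10}(o)$ with $|v|\le r$, then there are $\theta\in[\theta_0,1/20]$ and $a\in\R^{k-1}$ with $|a|\le C$ such that
\[
|v-v(o)-a\cdot x|\le\theta r/2\qquad\text{on }B_{\theta r}(o).
\]
\end{lemma}

\begin{proof}
By (b), $|\nabla v|\le C_0$ on $B_{r/20}(o)$ for a dimensional constant $C_0$. We prove the statement with $C=C_0$. If it fails, then for each integer $j\ge20$ there is a counterexample $v_j$ with $\theta_0=j^{-j-1}$ and radius $r_j\ge j^{j+2}$.

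The supremum of $|\nabla v_j|^2$ on the ball of radius $j^{-i}r_j$ about $o$ is non-increasing in $i\in\{1,\dots,j+1\}$, and it lies in $[0,C_0^2]$. So for some $i\le j$ it drops by at most $C_0^2/j$ from $i$ to $i+1$. Call $L_j^2$ its value at this $i$, and set $\theta_j:=j^{-i-1}$ and $\rho_j:=\theta_jr_j\ge j$.

In the space $(Y,\sd/\rho_j)$, consider $\tilde v_j:=(v_j-v_j(o))/\rho_j$. By Bochner's formula, $w_j:=L_j^2-|\nabla\tilde v_j|^2$ is superharmonic on $B_j(o)$. It satisfies $0\le w_j\le C_0^2$ there, and $\inf_{B_1(o)}w_j\le C_0^2/j$. By (d), the average of $w_j$ on $B_s(o)$ tends to zero for every fixed $s\ge1$.

By Proposition \ref{P:harmconv}, along a subsequence $L_j\to L\le C_0$, and $\tilde v_j$ converges locally uniformly to a harmonic function on a blow-down of $Y$ whose gradient has constant length $L$. By Lemma \ref{L:linear}, this limit is $a\cdot x$ with $|a|=L$. For large $j$ in the subsequence, the conclusion therefore holds for $v_j$ with $\theta_j$ and $a$, a contradiction.
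\end{proof}

\begin{proposition}\label{P:flat}
Let $M=\R^k\times M'$, where $k\ge1$ and $M'$ has $\Sec\ge0$ and contains no line. Assume that $Y:=\R^{k-1}\times M'$ is non-compact. Let $E\subset M$ be perimeter minimizing and let $p\in\partial E\cap(\{0\}\times M')$. For a unit vector $e\in\R^k$, let $z_e$ be the linear coordinate of $\R^k$ in the direction $e$, and set
\[
\eps(r):=\min_{|e|=1}\frac1r\sup_{B_r(p)}|b-z_e|.
\]
If $\liminf_{r\to+\infty}\eps(r)=0$, then $b=z_e$ for some $e$.
\end{proposition}

\begin{proof}
Let $\theta_0$ and $r_0$ be given by Lemma \ref{L:taylor}.

\step{1} There is $\eps_0>0$ such that, if $r\ge r_0$ and $\eps(r)\le\eps_0$, then $\eps(\theta r)\le\eps(r)$ for some $\theta\in[\theta_0,1/20]$.\medskip

\noindent We may assume $0<\eps:=\eps(r)\le1/40$. After a rotation of $\R^k$, we have $M=Y\times\R$, $p=(o,0)$ and $|b-z|\le\eps r$ on $B_r(p)$. We apply Proposition \ref{P:approx} after rescaling. It gives a harmonic function $v$ on $B^Y_{r/10}(o)$ with $|v|\le\eps r$ and $|b-z-v|\le C\eps^2r$ on $B_{r/10}(p)$. In particular $|v(o)|\le C\eps^2r$, because $b(p)=z(p)=0$. Lemma \ref{L:taylor}, applied to $v/\eps$, provides $\theta$ and $a$ such that
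\[
|b-z-\eps\,a\cdot x|\le\tfrac12\eps\theta r+C\eps^2r\qquad\text{on }B_{\theta r}(p).
\]
The unit vector $e:=(\eps a,1)/\sqrt{1+\eps^2|a|^2}$ satisfies $|z_e-z-\eps\,a\cdot x|\le C\eps^2\theta r$ on $B_{\theta r}(p)$. Thus $\eps(\theta r)\le\eps/2+C\eps^2/\theta_0$, which is at most $\eps$ if $\eps_0$ is small enough.

\step{2} $\eps(\rho)=0$ for every $\rho\ge r_0$.\medskip

\noindent Take $R\ge\rho/\theta_0$ with $\eps(R)\le\eps_0$. Starting from $R$, we apply Step 1 as long as the radius is at least $\rho/\theta_0$. After finitely many steps we reach $r\in[\rho,\rho/\theta_0)$ with $\eps(r)\le\eps(R)$. Then $\eps(\rho)\le(r/\rho)\eps(r)\le\eps(R)/\theta_0$, and $\eps(R)$ can be taken arbitrarily small.

Hence $b=z_e$ on each ball $B_\rho(p)$, for a vector $e$ which cannot depend on $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sec}]
By the Splitting Theorem, $M=\R^k\times M'$, where $k\ge0$ and $M'$ contains no line. We may assume $p\in\partial E\cap(\{0\}\times M')$. If $k\le1$ and $M'$ is compact, the volume growth is at most linear and Theorem \ref{T:Ric} applies. So we exclude this case, and we write $V(r):=\Vol(B_r(p))$.

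\step{1} Some blow-down $(X_\infty,\sd_\infty,\m_\infty,p_\infty)$ of $M$ satisfies $\m_\infty(B_t(p_\infty))\le t^3$ for all $t\ge1$.\medskip

\noindent We select the scales as in the classical construction of P\'olya peaks. For $j\ge2$ let $G_j(r):=V(r)r^{-3-1/j}$. By \eqref{E:log}, there is $R>j$ with $G_j(R)<j^{-4}G_j(j)$. Let $r_j$ be a maximum point of $G_j$ on $[j,R]$. Then $jr_j\le R$, since otherwise the monotonicity of $V$ would give $G_j(R)\ge j^{-4}G_j(r_j)\ge j^{-4}G_j(j)$. Therefore
\[
V(tr_j)\le t^{3+1/j}V(r_j)\qquad\text{for all }t\in[1,j].
\]
Any blow-down along a subsequence of $(r_j)$ has the required property.

\step{2} $E$ is a half-space.\medskip

\noindent By Proposition \ref{P:comp}, along a further subsequence $E$ converges to a perimeter minimizing set $E_\infty\subset X_\infty$ with $p_\infty\in\partial E_\infty$, and $b/r_j$ converges locally uniformly to its signed distance $b_\infty$. By Step 1, $X_\infty$ satisfies \eqref{E:int}, so $b_\infty$ is harmonic by Proposition \ref{P:quant}. Lemma \ref{L:linear} shows that $k\ge1$ and that $b_\infty=z_e$ for a unit vector $e\in\R^k$. Thus $\eps(r_j)\to0$. By Proposition \ref{P:flat}, $E=\{z_{e'}\ge0\}$ for some unit vector $e'$, which is the assertion with $Y=\R^{k-1}\times M'$.
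\end{proof}

\section{Examples}

In both examples, minimality follows from the sub-calibration method, see \cite{DPP}. In this section the constants $C$ may depend on the example.

\begin{lemma}\label{L:cal}
Let $y$ be a smooth function on a manifold $M$ with $\nabla y\ne0$, and suppose that $y$ changes sign. Let $Z$ be a smooth unit vector field such that $Z=\nabla y/|\nabla y|$ on $\{y=0\}$ and $y\dive Z\ge0$ on $M$. Then $E=\{y\ge0\}$ is perimeter minimizing.
\end{lemma}

\begin{proof}
If $F$ has locally finite perimeter and $E\triangle F\subset\subset U$, then
\[
0\le\int(1_E-1_F)\dive Z=\int_UZ\cdot D1_F-\int_UZ\cdot D1_E\le P(F,U)-P(E,U).\qedhere
\]
\end{proof}

The first example is a doubly warped product invariant under translations. Metrics of this type were used by Kasue and Washio \cite{KW}. Our task is to fit the warping functions to an arbitrary $V$.

\begin{proof}[Proof of Theorem \ref{T:Ex}(i)]
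Set $\ell:=n-2\ge2$.

\step{1} Regularization of $V$.\medskip

\noindent The numbers $a_j:=8^j/V(2^j)$, $j\ge0$, are summable because $V$ is non-decreasing and $\int_1^\infty t^2/V<+\infty$. Define
\[
W(s):=\sum_{j\ge0}\frac{a_j}{\cosh((s-j\log2)/10)},\qquad\rho_0(r):=\Big(\frac r{W(\log r)}\Big)^{1/\ell}.
\]
The function $W$ is smooth, positive, bounded and integrable on $\R$, with $|W'|\le W/10$ and $|W''|\le W/100$. Moreover $W(\log r)\ge a_j/2$ for $r\in[2^j,2^{j+1}]$. Hence
\begin{equation}\label{E:rho1}
\int_1^\infty\rho_0^{-\ell}\,dr<+\infty,\qquad r^2\rho_0(r)^\ell\le16V(r)\quad\text{for }r\ge1.
\end{equation}
The function $\beta:=r\rho_0'/\rho_0=(1-W'/W)/\ell$ satisfies $|r\beta'|\le1/(50\ell)$. It follows that
\begin{equation}\label{E:rho2}
\frac9{10\ell}\le\beta\le\frac{11}{10\ell},\qquad-\frac{r^2\rho_0''}{\rho_0}=\beta(1-\beta)-r\beta'\ge\frac1{3\ell}.
\end{equation}
In particular, $\rho_0$ increases to $+\infty$ and $\rho_0'$ decreases to $0$.

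For large $r$ we can thus write $\rho_0'=\Psi(\rho_0)$, with $0<\Psi<1$ and $\Psi'<0$. Extend $\Psi$ to a smooth even function on $\R$ with $\Psi(0)=1$, $\Psi''(0)<0$ and $\Psi'<0$ on $(0,+\infty)$. Let $\rho$ solve $\rho'=\Psi(\rho)$ with $\rho(0)=0$. Then $\rho$ is odd, $\rho'(0)=1$ and $\rho'''(0)<0$, while $0<\rho'<1$ and $\rho''<0$ on $(0,+\infty)$. For large $r$, $\rho$ is a translate of $\rho_0$.

\step{2} The metric.\medskip

\noindent For $\delta>0$ set
\[
\kappa(r):=\int_0^re^{-s^2}\rho(s)^\ell\,ds,\qquad f(r):=1+\delta\int_r^\infty\frac{\kappa(s)}{\rho(s)^\ell}\,ds,\qquad g:=dr^2+\rho^2g_{S^\ell}+f^2dy^2.
\]
The function $\kappa$ is bounded, and $\kappa/\rho^\ell$ is smooth and odd. By \eqref{E:rho1}, $f$ is smooth and even, with $1\le f\le C$. So $g$ is a complete smooth metric on $\R^{\ell+1}\times\R=\R^n$. Its Ricci tensor is diagonal, with eigenvalues
\[
\Ric_y=-\frac{(\rho^\ell f')'}{f\rho^\ell}=\frac{\delta e^{-r^2}}f,\qquad\Ric_{S}=-\frac{\rho''}\rho+(\ell-1)\frac{1-\rho'^2}{\rho^2}-\frac{f'\rho'}{f\rho},\qquad\Ric_r=-\ell\frac{\rho''}\rho-\frac{f''}f.
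\]
We have $\Ric_y>0$, and $\Ric_S\ge-\rho''/\rho$ because $f'\le0$. Since $f''\le\delta\ell\kappa\rho'/\rho^{\ell+1}$ and $f\ge1$,
\[
\Ric_r\ge-\ell\,\frac{\rho''}\rho\Big(1-\delta\,\frac{\kappa\rho'}{\rho^\ell|\rho''|}\Big).
\]
The quotient $\kappa\rho'/(\rho^\ell|\rho''|)$ is bounded near $0$, because $\rho'''(0)<0$. It is also bounded at infinity, because \eqref{E:rho2} gives $\rho_0'/(\rho_0^\ell|\rho_0''|)\le4r/\rho_0^\ell=4W(\log r)$. As $-\rho''/\rho>0$ everywhere, including at $r=0$, we get $\Ric>0$ for small $\delta$.

Let $p$ be the origin. The ball $B_R(p)$ lies in $\{r<R,\ |y|<R\}$, so by \eqref{E:rho1} its volume is at most $CR^2\rho(R)^\ell\le CV(R)$ for $R\ge1$. Finally, $Z=f^{-1}\partial_y$ is a divergence-free unit field, and $\{y\ge0\}$ is perimeter minimizing by Lemma \ref{L:cal}.
\end{proof}

The second example is an explicit convex hypersurface.

\begin{proof}[Proof of Theorem \ref{T:Ex}(ii)]
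Let $q:=(n-2)/(\alpha-2)\in[1,n-2)$. Choose $\kappa>0$ with $(\kappa+1)q<n-2$, and then $\delta>0$ so small that
\begin{equation}\label{E:par}
c_0:=(n-2)q(\kappa-\delta^2)-\kappa(\kappa+1)(q^2+\delta^2)>0.
\end{equation}
In coordinates $(\xi,y,w)\in\R^{n-1}\times\R\times\R$, write $s:=|\xi|$ and define
\[
f:=(1+s^2)^{q/2},\qquad F(\xi,y):=\sqrt{f^2+\delta^2y^2},\qquad M:=\{w=F(\xi,y)\}\subset\R^{n+1}.
\]

\step{1} $\Sec_M>0$, and $\Vol(B_r(p))\le Cr^\alpha$ for $r\ge1$, where $p=(0,0,1)$.\medskip

\noindent Since $q\ge1$, the Hessian of $f$ on $\R^{n-1}$ is positive definite. By the convexity of the Euclidean norm, $D^2F\ge(f/F)D^2f$, and moreover $F_{yy}=\delta^2f^2/F^3>0$. So $D^2F$ is positive definite, and $\Sec_M>0$ by the Gauss equation.

With $R:=1+r$, the ball $B_r(p)$ lies in the boundary of the convex body $\{F\le w\le R\}$. This body is contained in the convex body $\{s\le R^{1/q},\ |y|\le R/\delta,\ 0\le w\le R\}$. Surface area is monotone under inclusion of convex bodies, so
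\[
\Vol(B_r(p))\le C\big(R^{2+(n-2)/q}+R^{1+(n-1)/q}\big)\le Cr^\alpha.
\]

\step{2} The set $\{y\ge0\}\cap M$ is perimeter minimizing.\medskip

\noindent Let $\phi:=yw^\kappa$. Since $F_y=\delta^2y/w$, the derivative of $\phi$ along the tangent vector $\partial_y+F_y\partial_w$ is positive. So $Z:=\nabla^M\phi/|\nabla^M\phi|$ is a smooth unit field, which on $\{y=0\}$ equals $\nabla^My/|\nabla^My|$. Let $T\subset TM$ be the orthogonal complement of $Z$. Then $|\nabla^M\phi|\dive Z=\tr_T\Hess^M\phi$.

Set $Q:=\sqrt{1+|DF|^2}$, and let $\nu=(-DF,1)/Q$ be the upward unit normal of $M$. On tangent vectors we have
\[
\Hess^M\phi=D^2\phi+\frac{D\phi\cdot\nu}Q\,D^2F,\qquad D\phi\cdot\nu=\frac{(\kappa-\delta^2)\,yw^{\kappa-1}}Q.
\]
On $T$ it holds $w\,dy+\kappa y\,dw=0$, so that
\[
D^2\phi=2\kappa w^{\kappa-1}dy\,dw+\kappa(\kappa-1)yw^{\kappa-2}dw^2=-\kappa(\kappa+1)yw^{\kappa-2}dw^2.
\]
Therefore $|\nabla^M\phi|\dive Z=yw^{\kappa-2}B$, where
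\[
B:=(\kappa-\delta^2)\,\frac w{Q^2}\tr_TD^2F-\kappa(\kappa+1)\tr_T(dw^2).
\]
Put $\Lambda:=(1+s^2)^{q-1}\ge1$. At a point with $\xi\ne0$, the space $T$ contains the $n-2$ directions tangent to the sphere $\{|\xi|=s\}$. On each of them $D^2F$ equals $F_s/s=q\Lambda/w$. Since $D^2F\ge0$, we get $w\tr_TD^2F\ge(n-2)q\Lambda$. On the other hand, $\tr_T(dw^2)\le|\nabla^Mw|^2=|DF|^2/Q^2$, and
\[
|DF|^2=\frac{f^2f_s^2+\delta^4y^2}{w^2}\le f_s^2+\delta^2\le(q^2+\delta^2)\Lambda.
\]
By \eqref{E:par}, $B\ge c_0\Lambda/Q^2>0$. Hence $y\dive Z\ge0$ where $\xi\ne0$, and everywhere by continuity. Lemma \ref{L:cal} concludes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Amb} L. Ambrosio, \emph{Calculus, heat flow and curvature-dimension bounds in metric measure spaces}, Proceedings of the ICM 2018, Vol. I.

\bibitem{ABSper} L. Ambrosio, E. Bru\`e, D. Semola, \emph{Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces}, Geom. Funct. Anal. 29 (2019).

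\bibitem{AH} L. Ambrosio, S. Honda, \emph{Local spectral convergence in $RCD^*(K,N)$ spaces}, Nonlinear Anal. 177 (2018).

\bibitem{An83} M. Anderson, \emph{On area-minimizing hypersurfaces in manifolds of non-negative curvature}, Indiana Univ. Math. J. 32 (1983).

\bibitem{An90} M. Anderson, \emph{On the topology of complete manifolds of nonnegative Ricci curvature}, Topology 29 (1990).

\bibitem{AR} M. Anderson, L. Rodr\'iguez, \emph{Minimal surfaces and 3-manifolds of non-negative Ricci curvature}, Math. Ann. 284 (1989).

\bibitem{Ant} G. Antonelli, \emph{Universal volume growth bounds from positive intermediate curvature}, arXiv:2608.14507.

\bibitem{ABSvol} G. Antonelli, E. Bru\`e, D. Semola, \emph{Volume bounds for the quantitative singular strata of non collapsed RCD metric measure spaces}, Anal. Geom. Metr. Spaces 7 (2019).

\bibitem{BPS} E. Bru\`e, E. Pasqualetto, D. Semola, \emph{Constancy of the dimension in codimension one and locality of the unit normal on $RCD(K,N)$ spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 24 (2023); arXiv:2109.12585.

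\bibitem{CaCo} L. Caffarelli, A. C\'ordoba, \emph{An elementary regularity theory of minimal surfaces}, Differential Integral Equations 6 (1993).

\bibitem{ChCo} J. Cheeger, T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{CCM} J. Cheeger, T. Colding, W. Minicozzi, \emph{Linear growth harmonic functions on complete manifolds with nonnegative Ricci curvature}, Geom. Funct. Anal. 5 (1995).

\bibitem{CY} S.-Y. Cheng, S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).

\bibitem{CLS} O. Chodosh, C. Li, D. Stryker, \emph{Complete stable minimal hypersurfaces in positively curved 4-manifolds}, J. Eur. Math. Soc.; arXiv:2202.07708.

\bibitem{CGMR} G. Colombo, E. S. Gama, L. Mari, M. Rigoli, \emph{Non-negative Ricci curvature and minimal graphs with linear growth}, Anal. PDE 17 (2024).

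\bibitem{CM} A. Cucinotta, M. Magnabosco, \emph{On perimeter minimizing sets in manifolds with quadratic volume growth}, J. Reine Angew. Math. 834 (2026), 1--26; arXiv:2504.10413.

\bibitem{CuMo1} A. Cucinotta, A. Mondino, \emph{Half Space Property in $RCD(K,N)$ spaces}, arXiv:2402.12230.

\bibitem{CuMo2} A. Cucinotta, A. Mondino, \emph{A splitting theorem for manifolds with a convex boundary component and applications}, arXiv:2406.09784.

\bibitem{DPP} G. De Philippis, E. Paolini, \emph{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova 121 (2009).

\bibitem{DJX} Q. Ding, J. Jost, Y. L. Xin, \emph{Existence and non-existence of area-minimizing hypersurfaces in manifolds of non-negative Ricci curvature}, Amer. J. Math. 138 (2016).

\bibitem{FCS} D. Fischer-Colbrie, R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).

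\bibitem{Ge} J. Ge, \emph{Heat kernel geometry and Gromov's volume growth conjecture}, arXiv:2608.13553.

\bibitem{Gigli} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem{GiMa} N. Gigli, F. Marconi, \emph{A general splitting principle on RCD spaces and applications to spaces with positive spectrum}, arXiv:2312.06252.

\bibitem{GMS} N. Gigli, A. Mondino, D. Semola, \emph{On the notion of Laplacian bounds on RCD spaces and applications}, Proc. Amer. Math. Soc. 152 (2024); arXiv:2302.05474.

\bibitem{HW} H. Hong, G. Wang, \emph{Stable minimal hypersurfaces in positively curved 4-manifolds}, arXiv:2608.22261.

\bibitem{KW} A. Kasue, T. Washio, \emph{Growth of equivariant harmonic maps and harmonic morphisms}, Osaka J. Math. 27 (1990).

\bibitem{KKLS} J. Kinnunen, R. Korte, A. Lorent, N. Shanmugalingam, \emph{Regularity of sets with quasiminimal boundary surfaces in metric spaces}, J. Geom. Anal. 23 (2013).

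\bibitem{KZ} B. Kong, X. Zhu, \emph{Positive scalar curvature and volume growth}, arXiv:2608.14438.

\bibitem{LS} P. Li, R. Schoen, \emph{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. 153 (1984).

\bibitem{Liu} G. Liu, \emph{3-manifolds with nonnegative Ricci curvature}, Invent. Math. 193 (2013).

\bibitem{Mir} M. Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003).

\bibitem{MS} A. Mondino, D. Semola, \emph{Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds}, Mem. Amer. Math. Soc.; arXiv:2107.12344.

\bibitem{Morgan} F. Morgan, \emph{Area-minimizing surfaces in cones}, Comm. Anal. Geom. 10 (2002).

\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.

\bibitem{SY} R. Schoen, S.-T. Yau, \emph{Complete three-dimensional manifolds with positive Ricci curvature and scalar curvature}, Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982).

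\end{thebibliography}
\end{document}
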